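\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Optimal bounds for Courant-sharp Neumann and Robin eigenvalues of convex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the number of Courant-sharp Neumann eigenvalues of an arbitrary open, bounded, convex set in $\RR^n$, up to constants depending only on $n$. It is comparable to $r_1/r_2$, where $2r_1$ is the diameter of the set and $r_2$ is the radius of the largest two-dimensional disc that it contains. The largest such eigenvalue is comparable to $r_2^{-2}$. For a non-negative Robin parameter, we bound the number of Courant-sharp eigenvalues by a dimensional constant times the isoperimetric ratio, with the optimal exponent. No regularity of the boundary is assumed. In particular, large curvature cannot by itself produce many Courant-sharp eigenvalues of a convex set, which answers a question of Gittins and L\'ena.
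\end{abstract}

\paragraph{MSC classification (2020):} 35P15, 35B05, 35P20, 52A20.

\section{Introduction}

\subsection{Statement of the problem}

Let $\Omega\subset\RR^n$, $n\ge2$, be a bounded, connected, open set with Lipschitz boundary. We write $V:=|\Omega|$ for its volume and $S:=|\partial\Omega|$ for its surface area. Given a real function $\beta\in L^\infty(\partial\Omega)$, the Robin Laplacian is the operator associated with the form
\[
f\mapsto\int_\Omega|\nabla f|^2+\int_{\partial\Omega}\beta f^2,\qquad f\in H^1(\Omega).
\]
We list its eigenvalues with multiplicity as $\mu_1(\Omega,\beta)<\mu_2(\Omega,\beta)\le\dots$, and write $\mu_k(\Omega):=\mu_k(\Omega,0)$ for the Neumann eigenvalues. Courant's theorem states that the number $\nu(u)$ of nodal domains of an eigenfunction $u$ for the $k$-th eigenvalue is at most $k$. The $k$-th eigenvalue is \emph{Courant-sharp} if $\nu(u)=k$ for one of its eigenfunctions.

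For the Dirichlet Laplacian, Pleijel \cite{Pl} and B\'erard and Meyer \cite{BM} showed that $\limsup_k\nu(u_k)/k\le\gamma(n)$, where the constant $\gamma(n)<1$ is recalled in \eqref{eqGamma}. Hence only finitely many eigenvalues are Courant-sharp. This was extended to Neumann and Robin conditions, with decreasing regularity assumptions, in \cite{Pol,Len,HS,DFV,GHLS}. Geometric bounds for the Courant-sharp Dirichlet eigenvalues were obtained in \cite{BH,vdBG}.

The corresponding problem for Neumann and Robin conditions was taken up by Gittins and L\'ena \cite{GL}. Suppose that $\Omega$ is convex with $C^2$ boundary and that $\beta\ge0$ is Lipschitz. Let $t_+$ be the smallest radius of curvature of $\partial\Omega$, and let $\rho^2:=S/V^{1-1/n}$. They proved that a Courant-sharp eigenvalue $\mu_k$ satisfies
\begin{equation}\label{eqGL}
\mu_k\le C_n\left(\frac{V^{2/n}}{t_+^4}+\frac{\rho^8}{V^{2/n}}\right),\qquad
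k\le C_n\left(\frac{V^2}{t_+^{2n}}+\rho^{4n}\right).
\end{equation}
They also asked whether large curvature at a boundary point is enough to create many Courant-sharp eigenvalues. Gittins, Hassannezhad, L\'ena and Sher \cite{GHLS} extended these estimates to parameters $\beta$ of either sign, still for $C^2$ sets and with a dependence on the curvature. Beck, Canzani and Marzuola \cite{BCM} treated planar domains with corners and thin necks, with constants that depend on the angles and on the curvature of the sides.

\subsection{Goal of the article}

Our purpose is to find the true order of magnitude of these quantities for convex sets. For $1\le j\le n$, let $r_j=r_j(\Omega)$ be the largest radius of a $j$-dimensional Euclidean ball contained in $\overline\Omega$. Thus $2r_1$ is the diameter and $r_n$ is the inradius. Our main result says that the Courant-sharp Neumann eigenvalues are governed by $r_2$, in every dimension.

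\begin{thm}\label{thmMain}
For each $n\ge2$ there exist $c_n,C_n>0$ such that, for every open, bounded, convex set $\Omega\subset\RR^n$,
\begin{enumerate}[(i)]
\item if $\mu_k(\Omega)\le c_nr_2^{-2}$, then $\mu_k(\Omega)$ is simple and Courant-sharp;
\item if $\mu_k(\Omega)\ge C_nr_2^{-2}$, then $\mu_k(\Omega)$ is not Courant-sharp.
\end{enumerate}
\end{thm}

\begin{cor}\label{corMain}
Let $\Omega$ be as above, let $\mathfrak C$ be the number of its Courant-sharp Neumann eigenvalues, and let $\mu_{k_*}(\Omega)$ be the largest of them. With positive constants depending only on $n$,
\[
c\,\frac{r_1}{r_2}\le\mathfrak C\le k_*\le C\,\frac{r_1}{r_2}
\qquad\text{and}\qquad
\frac{c}{r_2^2}\le\mu_{k_*}(\Omega)\le\frac{C}{r_2^2}.
\]
\end{cor}

A convex set therefore has many Courant-sharp Neumann eigenvalues if and only if it is close to a segment, relative to its diameter. The curvature plays no role. When $n\ge3$, a large isoperimetric ratio is not sufficient either: for flat sets such as $(0,L)^2\times(0,1)$, the number $\mathfrak C$ remains bounded as $L\to\infty$.

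Part (ii) is the case $d=2$ of a uniform version of Pleijel's theorem. It applies as soon as $\Omega$ is large, compared with the wavelength, in $d$ directions, whatever its size in the other directions.

\begin{thm}\label{thmPleijel}
Let $2\le d\le n$ and $\eps>0$. There exists $C(n,\eps)$ such that, if $\Omega\subset\RR^n$ is open, bounded and convex and $\mu_k(\Omega)\,r_d^2\ge C(n,\eps)$, then every eigenfunction $u$ for $\mu_k(\Omega)$ satisfies $\nu(u)\le(\gamma(d)+\eps)k$.
\end{thm}

For the Robin problem, the relevant length is the inradius, which is comparable to $V/S$. We measure the negative part $\beta_-$ of $\beta$ by any number $\sigma\ge0$ such that
\begin{equation}\label{eqSigma}
\int_{\partial\Omega}\beta_-f^2\le\sigma\|f\|\,\|\nabla f\|+\sigma^2\|f\|^2\qquad\text{for all }f\in H^1(\Omega),
\end{equation}
where $\|\cdot\|$ is the $L^2$ norm. We can take $\sigma=0$ if $\beta\ge0$. For a general $\beta$, an explicit value is given in Subsection~\ref{ssRobin}.

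\begin{thm}\label{thmRobin}
Let $\Omega\subset\RR^n$ be open, bounded and convex, and let $\sigma$ satisfy \eqref{eqSigma}. If $\mu_k(\Omega,\beta)$ is Courant-sharp, then
\[
\mu_k(\Omega,\beta)\le C_n\left(\frac SV+\sigma\right)^2
\qquad\text{and}\qquad
k\le C_nV\left(\frac SV+\sigma\right)^n.
\]
If $n=2$ and $\beta\ge0$, then $\mu_k(\Omega,\beta)\le10^6\,S^2/V^2$ and $k\le61000\,S^2/V$.
\end{thm}

For $\beta\ge0$, the bounds read $\mu_k\le C_n\rho^4/V^{2/n}$ and $k\le C_n\rho^{2n}$. Compared with \eqref{eqGL}, the curvature terms have disappeared and the exponents of $\rho$ are halved. These exponents are optimal (Section~\ref{secOptimal}) and agree with those known in the Dirichlet case \cite{vdBG}. Proposition~\ref{propNonconvex} gives a similar improvement of the results of \cite{GL} for sets that are not convex. We have not tried to optimise the constants.

Let us relate the proofs to earlier work. The separation into bulk and boundary nodal domains is due to L\'ena \cite{Len}. Instead of straightening the boundary, we count the boundary domains by using the Payne--Weinberger inequality on the cells of a grid, a device applied to the counting function in \cite[Appendix A]{GL}. This suffices for Theorem~\ref{thmRobin}, but not for Theorem~\ref{thmPleijel}, where every nodal domain may meet the boundary. The main new ingredient there is a Pleijel inequality on $\RR^d\times K$ whose constant does not depend on $K$. Its proof uses the Birman--Schwinger principle, and is in the spirit of Laptev's treatment of P\'olya's conjecture on products \cite{Lap}.

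Concerning Theorem~\ref{thmMain}(i), an eigenvalue of fixed index is known to become Courant-sharp in certain families of thin domains; see \cite[Section 3.1]{BNH}. The first Neumann nodal set of a long convex set was located in \cite{Jer,CJK}. For convex sets with $C^1$ boundary, Hu \cite{Hu1} proved the simplicity assertion of (i) when $n=2$, and for $\mu_2$ in all dimensions. Averages over cross-sections are used in these works and in \cite{Hu2}. Since we need all indices up to a multiple of $r_1/r_2$, we do not compare with the spectrum of a limiting problem. We compute a Morse index exactly by cutting $\Omega$ into short pieces, an approach related to the index decompositions of \cite{CJM}.

\subsection{Organisation of the article}

Section~\ref{secPrelim} reduces the upper bounds to a count of functions with disjoint supports and collects the basic estimates. In Section~\ref{secRobin}, we prove Theorem~\ref{thmRobin} and treat non-convex sets. Section~\ref{secNodal} contains the proof of Theorem~\ref{thmPleijel}, and thus of Theorem~\ref{thmMain}(ii). We prove Theorem~\ref{thmMain}(i) in Section~\ref{secThin}. In Section~\ref{secOptimal}, we deduce Corollary~\ref{corMain} and discuss the optimality of the Robin bounds.

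\section{Preliminaries}\label{secPrelim}

Throughout, $c$ and $C$ denote positive constants that depend only on $n$ and may change from line to line. We write $B_r$ for the open ball of radius $r$ centred at $0$, and $\mathbf n$ for the outward unit normal.

\subsection{Strategy for Courant-sharp Neumann eigenvalues}

We denote by $N_\Omega(\lambda)$, $N^\beta_\Omega(\lambda)$ and $N^D_\Omega(\lambda)$ the number of Neumann, Robin and Dirichlet eigenvalues strictly below $\lambda$. By the min-max principle, $N_\Omega\ge N^D_\Omega$ and $N^\beta_\Omega\ge N^D_\Omega$.

A function $f\in H^1$ is called \emph{$\lambda$-admissible} if $f\ne0$ and $\|\nabla f\|^2\le\lambda\|f\|^2$. A \emph{$\lambda$-family} is a finite set of $\lambda$-admissible functions whose pairwise products vanish almost everywhere. The pairwise scalar products of their gradients then vanish as well, so every non-zero function in their span is $\lambda$-admissible. Let $P_\Omega(\lambda)$ be the largest cardinality of a $\lambda$-family in $H^1(\Omega)$.

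Let $u$ be an eigenfunction for $\mu=\mu_k(\Omega)$ and let $D$ be one of its nodal domains. The function $u_D:=u\mathbf 1_D$ is locally Lipschitz in $\Omega$ with gradient $\mathbf 1_D\nabla u$, so it belongs to $H^1(\Omega)$. Testing the equation against $u_D$ shows that $u_D$ is $\mu$-admissible. Therefore
\begin{equation}\label{eqBasic}
\nu(u)\le P_\Omega(\mu),\qquad\text{while}\qquad N_\Omega(\mu)\le k-1.
\end{equation}
Our upper bounds come from comparing $P_\Omega$ with a counting function.

Let $\omega_d$ be the volume of the unit ball of $\RR^d$, and let $\Lambda_d$ be the first Dirichlet eigenvalue of the ball of volume $1$. We set
\begin{equation}\label{eqGamma}
w_d:=\frac{\omega_d}{(2\pi)^d},\qquad\gamma(d):=\frac1{w_d\Lambda_d^{d/2}}.
\end{equation}
We have $\gamma(2)=4/j_{0,1}^2<0.6917$, and $d\mapsto\gamma(d)$ is decreasing \cite[Theorem 5.1]{HPS}. We use the Faber--Krahn inequality in the following form: if $f\in H^1(\RR^d)$ is non-zero and has bounded support, then
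\begin{equation}\label{eqFK}
\|\nabla f\|^2\ge\Lambda_d\,|\{f\ne0\}|^{-2/d}\,\|f\|^2.
\end{equation}

\subsection{Application to Courant-sharp Robin eigenvalues}\label{ssRobin}

Suppose now that $u$ is an eigenfunction for $\mu=\mu_k(\Omega,\beta)$. The same test function and \eqref{eqSigma} show that $t:=\|\nabla u_D\|/\|u_D\|$ satisfies $t^2\le\mu+\sigma t+\sigma^2$. Hence $t\le\sqrt{\mu_+}+2\sigma$, where $\mu_+:=\max(\mu,0)$, and
\begin{equation}\label{eqBasicRobin}
\nu(u)\le P_\Omega\bigl((\sqrt{\mu_+}+2\sigma)^2\bigr),\qquad\text{while}\qquad N^D_\Omega(\mu)\le k-1.
\end{equation}

If $\Omega$ is convex and $z_0$ is the centre of an inscribed ball of radius $r_n$, then $(z-z_0)\cdot\mathbf n\ge r_n$ on $\partial\Omega$. The divergence theorem for the field $(z-z_0)f^2$ gives
\begin{equation}\label{eqTrace}
r_n\int_{\partial\Omega}f^2\le n\|f\|^2+4r_1\|f\|\,\|\nabla f\|.
\end{equation}
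So \eqref{eqSigma} holds with $\sigma=4Hr_1/r_n+(nH/r_n)^{1/2}$, where $H:=\|\beta_-\|_{L^\infty}$.

\subsection{Counting functions of convex sets}

Let $\Omega$ be convex. By John's theorem, after a rigid motion we have $E\subset\Omega\subset nE$, where $E=\{z:\sum z_i^2/a_i^2<1\}$ and $a_1\ge\dots\ge a_n>0$. Any $j$-dimensional ball has a diameter orthogonal to the first $j-1$ coordinate axes, and therefore
\begin{equation}\label{eqJohn}
a_j\le r_j\le na_j.
\end{equation}
We recall the Payne--Weinberger inequality \cite{PW,Beb}: if $G$ is open, bounded and convex, and $f\in H^1(G)$ has mean value zero, then
\begin{equation}\label{eqPW}
\pi^2\int_Gf^2\le(\diam G)^2\int_G|\nabla f|^2.
\end{equation}

\begin{lem}\label{lemCells}
Let $G\subset\RR^m$ be open, bounded and convex, let $A\subset G$ be measurable, and let $\lambda>0$. Let $Y$ be a subspace of $H^1(G)$ whose non-zero elements are $\lambda$-admissible and vanish outside $A$. Then
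\[
\dim Y\le\pi^{-m}(m\lambda)^{m/2}\,\bigl|A+B_{\pi/\sqrt\lambda}\bigr|.
\]
\end{lem}

\begin{proof}
Take a grid of cubes $Q$ of side $h<\pi/\sqrt{m\lambda}$. Suppose that $f\in Y$ has mean value zero on $G\cap Q$ whenever $Q$ meets $A$. Summing \eqref{eqPW} over the convex sets $G\cap Q$ gives $\pi^2\|f\|^2\le mh^2\|\nabla f\|^2$, which forces $f=0$. Thus $\dim Y$ is at most the number of cubes meeting $A$. These cubes lie in $A+B_{\pi/\sqrt\lambda}$, and we conclude by letting $h\uparrow\pi/\sqrt{m\lambda}$.
\end{proof}

\begin{lem}\label{lemWeyl}
If $\Omega$ is convex and $\lambda>0$, then
\[
c\prod_{i=1}^n(1+a_i\sqrt\lambda)\le N_\Omega(\lambda)\le\sharp\{k:\mu_k(\Omega)\le\lambda\}\le C\prod_{i=1}^n(1+a_i\sqrt\lambda).
\]
\end{lem}

\begin{proof}
By scaling, we may take $\lambda=1$. The upper bound follows from Lemma~\ref{lemCells}, since $\Omega\subset\prod_i(-na_i,na_i)$. For the lower bound, let $R:=2^{n/2+2}$ and, for $p\in\Omega$, let $f_p(z):=(R-|z-p|)_+$. By convexity,
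\[
\|\nabla f_p\|^2=|\Omega\cap(p+B_R)|\le2^n|\Omega\cap(p+B_{R/2})|\le\tfrac14\|f_p\|^2.
\]
The functions $f_p$ with $p\in2R\ZZ^n\cap E$ therefore form a $\frac14$-family. There are at least $c\prod_i(1+a_i)$ of them, because $E$ contains $\prod_i(-a_i/\sqrt n,a_i/\sqrt n)$.
\end{proof}

We also need the classical lattice point estimate for a cube $Q\subset\RR^d$ of side $\ell$:
\begin{equation}\label{eqCube}
N^D_Q(\lambda)\ge w_d|Q|\bigl(\sqrt\lambda-\pi\sqrt d/\ell\bigr)_+^d,\qquad\lambda\ge0.
\end{equation}
Indeed, the unit cubes $\prod_i(j_i-1,j_i]$, with positive integers $j_i$ and $|j|<\ell\sqrt\lambda/\pi$, cover the part of the ball of radius $\ell\sqrt\lambda/\pi-\sqrt d$ that lies in the positive orthant.

\subsection{Cut-off functions}

Given an open set $O\subsetneq\RR^n$ and $\delta>0$, we define
\[
\alpha(z):=\frac\pi2\min\left(1,\frac{\dist(z,\RR^n\setminus O)}\delta\right),\qquad\varphi_0:=\sin\alpha,\qquad\varphi_1:=\cos\alpha.
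\]

\begin{lem}\label{lemCutoff}
Let $\lambda':=\lambda+\pi^2/(4\delta^2)$. If $f\in H^1(\Omega)$ is $\lambda$-admissible, then $\varphi_0f$ or $\varphi_1f$ is $\lambda'$-admissible.
\end{lem}

\begin{proof}
We have $\|\varphi_0f\|^2+\|\varphi_1f\|^2=\|f\|^2$ and
\[
\|\nabla(\varphi_0f)\|^2+\|\nabla(\varphi_1f)\|^2=\|\nabla f\|^2+\int_\Omega|\nabla\alpha|^2f^2\le\lambda'\|f\|^2.\qedhere
\]
\end{proof}

We call $f$ a \emph{bulk function} if $\varphi_0f$ is $\lambda'$-admissible, and a \emph{boundary function} otherwise.

\section{Upper bounds for Courant-sharp Robin eigenvalues}\label{secRobin}

\subsection{Number of nodal domains}

Let $\tau(t):=|\{z\in\Omega:\dist(z,\partial\Omega)<t\}|$. If $\Omega$ is convex, its inner parallel sets are convex and have surface area at most $S$. By the coarea formula,
\begin{equation}\label{eqTube}
\tau(t)\le sVt\quad\text{for all }t>0,\qquad\text{where }s:=S/V.
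\end{equation}
Letting $t\downarrow r_n$ in \eqref{eqTube}, and taking $f=1$ in \eqref{eqTrace}, we find $1/r_n\le s\le n/r_n$.

\begin{prop}\label{propExplicit}
Let $\Omega$ be convex, let $\lambda,M,t>0$, and set $X:=\sqrt\lambda/s$. Then
\begin{align}
\frac{P_\Omega(\lambda)}{w_nV\lambda^{n/2}}&\le\Bigl(1+\frac{\pi^2}{4M^2}\Bigr)^{\frac n2}\left[\gamma(n)+\frac{2^nn^{n/2}}{\omega_n}\left(\frac{M+\pi}X+\Bigl(1+\frac\pi X\Bigr)^n-1\right)\right],\label{eqP}\\
\frac{N^D_\Omega(\lambda)}{w_nV\lambda^{n/2}}&\ge\Bigl(1-\frac{\sqrt n\,t}X\Bigr)_+\Bigl(1-\frac{\pi\sqrt n}t\Bigr)_+^n.\label{eqND}
\end{align}
\end{prop}

\begin{proof}
We apply Lemma~\ref{lemCutoff} to the members of a $\lambda$-family, with $O=\Omega$ and $\delta=M/\sqrt\lambda$. Thus $\lambda'=(1+\pi^2/(4M^2))\lambda$. For a bulk function $f$, we have $\varphi_0f\in H^1_0(\Omega)$, and \eqref{eqFK} gives $|\{f\ne0\}|\ge(\Lambda_n/\lambda')^{n/2}$. Hence there are at most $\gamma(n)w_nV(\lambda')^{n/2}$ bulk functions.

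As $f$ ranges over the boundary functions, the $\varphi_1f$ form a $\lambda'$-family and vanish outside $A:=\{z\in\Omega:\dist(z,\partial\Omega)<\delta\}$. Let $b:=\pi/\sqrt\lambda\ge\pi/\sqrt{\lambda'}$. The part of $A+B_b$ inside $\Omega$ has volume at most $\tau(\delta+b)$. The whole of $A+B_b$ lies in the dilate of $\Omega$ by the factor $1+b/r_n$ about $z_0$. Therefore
\[
|A+B_b|\le V\left(\frac{M+\pi}X+\Bigl(1+\frac\pi X\Bigr)^n-1\right),
\]
and \eqref{eqP} follows from Lemma~\ref{lemCells}.

For \eqref{eqND}, we take a grid of side $\ell=t/\sqrt\lambda$. The cubes contained in $\Omega$ have total volume at least $V-\tau(\sqrt n\,\ell)$. We conclude by Dirichlet bracketing, \eqref{eqCube} and \eqref{eqTube}.
\end{proof}

\subsection{Geometric upper bounds}\label{ssGeom}

\begin{proof}[Proof of Theorem~\ref{thmRobin}]
Since $\gamma(n)<1$, we can fix $M$ and $t$ large and $\kappa>0$ small, depending only on $n$, so that
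\[
(1+\kappa)^n\Bigl(1+\frac{\pi^2}{4M^2}\Bigr)^{n/2}\gamma(n)<\Bigl(1-\frac{\pi\sqrt n}t\Bigr)_+^n.
\]
By Proposition~\ref{propExplicit}, there exists $X_n\ge1$ such that $P_\Omega((1+\kappa)^2\lambda)\le N^D_\Omega(\lambda)$ whenever $\sqrt\lambda\ge X_ns$. In view of \eqref{eqBasicRobin}, a Courant-sharp eigenvalue $\mu=\mu_k(\Omega,\beta)$ must satisfy
\[
\sqrt{\mu_+}<\max(X_ns,2\sigma/\kappa).
\]
This is the first bound. It implies that $k\le P_\Omega(C(s+\sigma)^2)$ with $C\ge1$, and the second bound follows from \eqref{eqP}.

Now let $n=2$ and $\beta\ge0$. For $M=10$, $t=80$ and $X\ge1000$, the right-hand side of \eqref{eqP} is smaller than $0.76$ and that of \eqref{eqND} is larger than $0.79$. Hence $\mu<10^6s^2$ and
\[
k\le P_\Omega(10^6s^2)\le\frac{0.76}{4\pi}\,10^6s^2V\le61000\,\frac{S^2}V.\qedhere
\]
\end{proof}

For the disc of unit area and $\beta\ge0$, we obtain $\mu_k<1.26\times10^7$ and $k<7.7\times10^5$. The best corresponding values in \cite{GL} are $2.67\times10^{17}$ and $1.51\times10^{20}$.

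\subsection{Application to non-convex domains}

A set with $C^2$ boundary is a union of open balls of radius $\delta_0$, where $\delta_0$ is the minimum of $t_+$ and the interior cut-distance. The bound on Courant-sharp eigenvalues given in \cite{GL} for such a set is never smaller than $V^{2/n}\delta_0^{-4}$, and $V^{2/n}\delta_0^{-4}\ge\omega_n^{2/n}\delta_0^{-2}$. It can be replaced by a constant multiple of $\delta_0^{-2}$.

\begin{prop}\label{propNonconvex}
Let $\Omega\subset\RR^n$ be a bounded, connected, open set with Lipschitz boundary which is a union of open balls of radius $\delta_0$. Let $\sigma$ satisfy \eqref{eqSigma}. If $\mu_k(\Omega,\beta)$ is Courant-sharp, then
\[
\mu_k(\Omega,\beta)\le C(\delta_0^{-1}+\sigma)^2\qquad\text{and}\qquad k\le CV(\delta_0^{-1}+\sigma)^n.
\]
\end{prop}

\begin{proof}
Write $\Omega=Z+B_{\delta_0}$. For $0<t<\delta_0$, we have Kneser's inequality $|Z+B_{\delta_0-t}|\ge(1-t/\delta_0)^nV$. For finite $Z$, it is obtained by contracting each Voronoi cell towards its centre, and the general case follows by exhaustion. Consequently $\tau(t)\le sVt$ for all $t>0$, now with $s:=n/\delta_0$. Inequality \eqref{eqND} and the bound on the number of bulk functions therefore hold with this value of $s$.

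It remains to count the boundary functions when $X=\sqrt\lambda/s\ge1$. Let $0<h\le\delta_0$. For $p\in(h/\sqrt n)\ZZ^n$, let $G_p$ be the union of all balls $z+B_h\subset\Omega$ with $|z-p|\le h/2$. The sets $G_p$ cover $\Omega$ with overlap at most $C$. If $G_p$ is non-empty, it lies in $p+B_{3h/2}$ and is star-shaped with respect to $p+B_{h/2}$. It then satisfies the Poincar\'e inequality $\int_{G_p}f^2\le Ch^2\int_{G_p}|\nabla f|^2$ for functions of mean value zero \cite[Lemma 4.3.8]{BS}.

We choose $h=c/\sqrt{\lambda'}$ with $c$ small and argue as in Lemma~\ref{lemCells}. The number of boundary functions is at most the number of sets $G_p$ that meet $\{\dist(\cdot,\partial\Omega)<\delta\}$, and hence at most
\[
Ch^{-n}\tau(\delta+3h)\le CV(\lambda')^{n/2}\,\frac{M+1}X.
\]
So \eqref{eqP} holds for $X\ge1$ with the square bracket replaced by $\gamma(n)+C(M+1)/X$. We conclude as in Subsection~\ref{ssGeom}.
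\end{proof}

\section{Uniform estimates of the nodal count}\label{secNodal}

\subsection{Product sets}

Let $d\ge2$. For an open, bounded, convex set $K\subset\RR^m$, $m\ge1$, we define the Riesz mean
\[
\mathcal R_K(\lambda):=\sum_{j\ge1}(\lambda-\mu_j(K))_+^{d/2}.
\]
For a large cube $Q\subset\RR^d$, the counting function of $Q\times K$ is close to $w_d|Q|\mathcal R_K(\lambda)$. The next result is thus Pleijel's inequality, with the constant $\gamma(d)$ for every $K$ and every $\lambda$.

\begin{prop}\label{propProduct}
Let $Q\subset\RR^d$ be a cube. A $\lambda$-family in $H^1(\RR^d\times K)$ whose members vanish outside $Q\times K$ has at most $\gamma(d)w_d|Q|\mathcal R_K(\lambda)$ members.
\end{prop}

\begin{proof}
Let $(\phi_j)$ be an orthonormal basis of Neumann eigenfunctions of $K$. We define a non-negative operator of finite rank on $L^2(K)$, and a function on $K$, by
\[
T:=\sum_j(\lambda-\mu_j(K))_+\langle\cdot,\phi_j\rangle\phi_j,\qquad e(y):=\sum_j(\lambda-\mu_j(K))_+^{d/2}\phi_j(y)^2.
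\]
Let $f=f(x,y)$ be a member of the family and set $v_f(y):=|\{x:f(x,y)\ne0\}|\le|Q|$. We claim that
\begin{equation}\label{eqWeightedFK}
\int_Kv_f(y)e(y)\,dy\ge\Lambda_d^{d/2}.
\end{equation}

Let $g:=v_f^{-1/d}f$, with $g=0$ where $v_f=0$, so that $f=v_f^{1/d}g$ almost everywhere. We apply \eqref{eqFK} to $f(\cdot,y)$, then the admissibility of $f$, and finally the spectral decomposition in $y$. This gives
\[
\Lambda_d\iint g^2\le\iint|\nabla_xf|^2\le\iint\bigl(\lambda f^2-|\nabla_yf|^2\bigr)\le\int_{\RR^d}\bigl\|T^{1/2}v_f^{1/d}g(x,\cdot)\bigr\|^2dx.
\]
In particular, $g$ is a non-zero element of $L^2$. Regarding $v_f$ as a multiplication operator on $L^2(K)$, we deduce that $\|T^{1/2}v_f^{1/d}\|_{\rm op}^2\ge\Lambda_d$.

Cordes' inequality \cite{Cor} states that $\|A^\theta B^\theta\|_{\rm op}\le\|AB\|_{\rm op}^\theta$ for bounded, non-negative operators $A,B$ and $0<\theta\le1$. We use it with $A=T^{d/4}$, $B=v_f^{1/2}$ and $\theta=2/d$, and then bound the operator norm by the Hilbert--Schmidt norm:
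\[
\Lambda_d^{d/2}\le\|T^{1/2}v_f^{1/d}\|_{\rm op}^d\le\|T^{d/4}v_f^{1/2}\|_{\rm op}^2\le\|T^{d/4}v_f^{1/2}\|_{\rm HS}^2=\int_Kv_fe.
\]
This proves \eqref{eqWeightedFK}. We now sum \eqref{eqWeightedFK} over the family. Since $\sum_fv_f\le|Q|$ almost everywhere, $\int_Ke=\mathcal R_K(\lambda)$ and $\Lambda_d^{-d/2}=\gamma(d)w_d$, the result follows.
\end{proof}

\subsection{Comparison of a convex set with product sets}

\begin{lem}\label{lemShrink}
Let $G\subset B_R\subset\RR^m$ be an open convex set containing $0$, with $m\le n$. For $\frac12\le t<1$ and $f\in H^1(G)$,
\[
\int_{G\setminus tG}f^2\le C(1-t)(1+R)\int_G\bigl(f^2+|\nabla f|^2\bigr).
\]
\end{lem}

\begin{proof}
By density, we may assume that $f$ is smooth. The function
\[
I(t):=\int_Gf(ty)^2\,dy=t^{-m}\int_{tG}f^2
\]
satisfies $|I'|\le2^mR\int_G(f^2+|\nabla f|^2)$ on $[\frac12,1]$. The integral to be estimated equals $I(1)-I(t)+(1-t^m)I(t)$, and $I(t)\le2^m\int_Gf^2$.
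\end{proof}

\begin{prop}\label{propCollapse}
There exists $\eta_0>0$, depending only on $n$, with the following property. If $\Omega$ is convex, $2\le d\le n$, $0<\eta\le\eta_0$ and
\begin{equation}\label{eqGap}
a_d\ge\eta^{-4}(1+a_{d+1})
\end{equation}
(with $a_{n+1}:=0$), then $P_\Omega(1)\le(\gamma(d)+C\eta)N_\Omega(1)$.
\end{prop}

\begin{proof}
If $d=n$, we apply Proposition~\ref{propExplicit} with $\lambda=1$ and $M=t=\eta^{-1}$, noting that $X\ge a_n/n\ge\eta^{-4}/n$. We assume from now on that $d<n$.

Write $z=(x,y)\in\RR^d\times\RR^{n-d}$. Let $\Omega'$ be the projection of $\Omega$ onto $\RR^d$, and let $K_x:=\{y:(x,y)\in\Omega\}$. We set $\Pi:=\prod_{i>d}(1+a_i)$. We have $B_{a_d}\subset\Omega'$ and, by Lemma~\ref{lemWeyl},
\begin{equation}\label{eqError}
|\Omega'|\,\Pi\le CN_\Omega(1).
\end{equation}
Consider a grid of open cubes $Q\subset\RR^d$ of side $\ell:=\eta^{-2}$. By \eqref{eqGap}, $\eta a_d\ge\ell/\eta$. We say that $Q$ is \emph{good} if its centre $x_Q$ belongs to $(1-\eta)\Omega'$, and we write $\Omega_Q:=\Omega\cap(Q\times\RR^{n-d})$ and $K_Q:=K_{x_Q}$.

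\medskip
{\bf Step 1:} the fibres over a good cube are almost constant.

Let $Q$ be good. Since $(1-\eta)\Omega+\eta E\subset\Omega$, there exists $y_Q$ such that $(x_Q+B_{\eta a_d})\times\{y_Q\}\subset\Omega$. In particular, $Q\subset\Omega'$. When working with this cube, we translate the $y$ variable so that $y_Q=0$. Then $0\in K_x\subset B_R$ for $x\in Q$, with $R:=2na_{d+1}$.

Let $\theta:=2\sqrt d\,\ell/(\eta a_d)$. By \eqref{eqGap}, $\theta(1+R)\le C\eta$. For $x,x'\in Q$, the point $\xi:=x+(x'-x)/\theta$ lies in $x_Q+B_{\eta a_d}$. If $y\in K_x$, it follows that
\[
(x',(1-\theta)y)=(1-\theta)(x,y)+\theta(\xi,0)\in\Omega.
\]
Thus $(1-\theta)K_x\subset K_{x'}$. Setting $K^-:=(1-\theta)K_Q$ and $K^+:=(1-\theta)^{-1}K_Q$, we obtain
\[
Q\times K^-\subset\Omega_Q\subset Q\times K^+,\qquad\mu_j(K^+)\le\mu_j(K_Q)\le\mu_j(K^-).
\]
If $G=K^+$, or $G=K_x$ with $x\in Q$, then $(1-\theta)^2G\subset K^-$. We apply Lemma~\ref{lemShrink} in each fibre. For $\Sigma=Q\times K^+$ or $\Sigma=\Omega_Q$, and for every $2$-admissible $f\in H^1(\Sigma)$, we find
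\begin{equation}\label{eqMass}
\int_{Q\times K^-}f^2\ge(1-C_0\eta)\int_\Sigma f^2,
\end{equation}
where $C_0$ depends only on $n$.

\medskip
{\bf Step 2:} lower bound for the counting function.

For a good cube $Q$, consider the products of a Dirichlet eigenfunction of $Q$ and a Neumann eigenfunction of $K^+$ whose eigenvalues have sum less than $1-C_0\eta$. Let $Y_Q$ be their span. By \eqref{eqMass}, the restriction to $\Omega_Q$ of a non-zero element of $Y_Q$ is non-zero and has Rayleigh quotient less than $1$. Its extension by zero belongs to $H^1(\Omega)$. The min-max principle gives $N_\Omega(1)\ge\sum_Q\dim Y_Q$, where here and below we sum over the good cubes.

We now use \eqref{eqCube}, together with the inequality $(\sqrt t-b)_+^2\ge t-2b$ for $0\le t\le1$ and $b\ge0$. We obtain
\begin{equation}\label{eqLower}
N_\Omega(1)\ge\sum_Q\sum_jN^D_Q\bigl(1-C_0\eta-\mu_j(K_Q)\bigr)\ge w_d\sum_Q|Q|\,\mathcal R_{K_Q}(1-C\eta).
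\end{equation}

\medskip
{\bf Step 3:} number of bulk functions.

Let $O'$ be the union of the good open cubes. We apply Lemma~\ref{lemCutoff} to the members of a $1$-family, with $O=O'\times\RR^{n-d}$ and $\delta=\eta^{-1}$. Thus $\lambda'\le1+\eta\le2$.

If $f$ is a bulk function, the restriction of $\varphi_0f$ to at least one set $\Omega_Q$ is $\lambda'$-admissible, and we assign $f$ to one such cube. By \eqref{eqMass}, the restriction of $\varphi_0f$ to $Q\times K^-$ is $(1+C\eta)$-admissible. Since $\varphi_0$ depends only on $x$ and vanishes for $x\in\partial Q$, this restriction extends by zero to an element of $H^1(\RR^d\times K^-)$. By Proposition~\ref{propProduct}, at most $\gamma(d)w_d|Q|\mathcal R_{K_Q}(1+C\eta)$ functions are assigned to $Q$.

The set $K_Q$ lies in a box with sides $2na_i$, $i>d$. By Lemma~\ref{lemCells},
\[
\mathcal R_{K_Q}(1+C\eta)-\mathcal R_{K_Q}(1-C\eta)\le C\eta\,\sharp\{j:\mu_j(K_Q)\le2\}\le C\eta\,\Pi.
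\]
Summing over $Q$ and using \eqref{eqLower}, we see that there are at most
\[
\gamma(d)N_\Omega(1)+C\eta|\Omega'|\,\Pi
\]
bulk functions.

\medskip
{\bf Step 4:} number of boundary functions.

As $f$ ranges over the boundary functions, the $\varphi_1f$ form a $2$-family. They vanish unless $x$ belongs to
\[
A':=\{x\in\Omega':\dist(x,\RR^d\setminus O')<\delta\}.
\]
By Lemma~\ref{lemCells}, there are at most $C|A'+B_\pi|\,\Pi$ of them.

Since $B_{\eta a_d}\subset\eta\Omega'$, we have $A'+B_\pi\subset(1+\eta)\Omega'$, and every cube whose closure meets $(1-2\eta)\Omega'$ is good. A point of $A'+B_\pi$ that lies in $(1-2\eta)\Omega'$ is therefore in the closure of a good cube, within distance $\delta+\pi$ of its boundary. Hence
\[
|A'+B_\pi|\le\left((1+\eta)^d-(1-2\eta)^d+2d\,\frac{\delta+\pi}\ell\right)|\Omega'|\le C\eta|\Omega'|.
\]
Altogether, $P_\Omega(1)\le\gamma(d)N_\Omega(1)+C\eta|\Omega'|\,\Pi$, and we conclude with \eqref{eqError}.
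\end{proof}

\subsection{Upper bound for Courant-sharp Neumann eigenvalues}

\begin{proof}[Proof of Theorem~\ref{thmPleijel} and of Theorem~\ref{thmMain}(ii)]
We rescale so that $\mu_k(\Omega)=1$. Fix $\eta\le\eta_0$ such that the error $C\eta$ in Proposition~\ref{propCollapse} is at most $\eps$, and set $M:=2\eta^{-4}$. Assume that $r_d\ge nM^n$, so that $a_d\ge M^n$ by \eqref{eqJohn}.

Let $d'$ be the smallest index in $\{d,\dots,n\}$ such that $a_{d'+1}\le a_{d'}/M$. It exists because $a_{n+1}=0$. By minimality, $a_{d'}\ge a_dM^{-(d'-d)}\ge M$, and so
\[
\eta^{-4}(1+a_{d'+1})\le\frac M2+\frac{a_{d'}}2\le a_{d'}.
\]
We can therefore apply Proposition~\ref{propCollapse} with $d'$ in place of $d$. Since $\gamma(d')\le\gamma(d)$, Inequality \eqref{eqBasic} gives $\nu(u)\le(\gamma(d)+\eps)(k-1)$. This proves Theorem~\ref{thmPleijel}. Taking $d=2$ and $\eps=1/4$, we obtain Theorem~\ref{thmMain}(ii).
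\end{proof}

\section{Courant-sharp eigenvalues of thin convex sets}\label{secThin}

We now prove Theorem~\ref{thmMain}(i), which is clear for $k=1$. For $k\ge2$, we rescale so that $\mu_k(\Omega)=1$ and fix a corresponding eigenfunction $u$. We set $\eps:=3r_2$. We must show that the eigenvalue $1$ is simple and that $\nu(u)=k$ when $\eps$ is smaller than a constant depending only on $n$.

\subsection{Averages over the cross-sections}

Let $L:=\diam\Omega$. By \eqref{eqPW}, $L\ge\pi$. We choose coordinates $z=(x,y)\in\RR\times\RR^{n-1}$ in which $(0,0)$ and $(L,0)$ belong to $\overline\Omega$. The projection of $\Omega$ onto the $x$-axis is then $(0,L)$. A point $(x,y)\in\Omega$ forms, with these two points, a triangle of area $L|y|/2$ and perimeter at most $3L$. Its inradius is at least $|y|/3$, and so $|y|\le\eps$.

For $0<x<L$, we set
\[
K_x:=\{y:(x,y)\in\Omega\},\qquad m(x):=|K_x|,\qquad\delta(x):=\min(x,L-x).
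\]
We have $0\in\overline{K_x}$. Joining the points of one cross-section to $(0,0)$ or to $(L,0)$, we obtain
\begin{equation}\label{eqSections}
K_{x'}\subset\Bigl(1+\frac{|x-x'|}{\delta(x)}\Bigr)K_x,\qquad0<x,x'<L.
\end{equation}
It follows that $m$ is locally Lipschitz, that $|m'|\le(n-1)m/\delta$ almost everywhere, and that
\begin{equation}\label{eqSymDiff}
\limsup_{x'\to x}\frac{|K_x\triangle K_{x'}|}{|x-x'|}\le2(n-1)\frac{m(x)}{\delta(x)}.
\end{equation}

The eigenfunction $u$ is bounded, since $\Omega$ is Lipschitz. We measure its local size by
\[
M(x):=\sup_{(x',y')\in\Omega}e^{-n|x-x'|}\,|u(x',y')|.
\]
This function is positive and satisfies $M(x')\le e^{n|x-x'|}M(x)$.

\begin{lem}\label{lemGrad}
There exists $C_1$, depending only on $n$, such that $|\nabla u(x,y)|\le C_1M(x)$ in $\Omega$.
\end{lem}

\begin{proof}
On any bounded convex domain, the Neumann heat semigroup satisfies the Bakry--\'Emery estimate
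\[
2t\,|\nabla e^{t\Delta}f|^2\le e^{t\Delta}(f^2)
\]
for all $t>0$ and all bounded measurable $f$. For a proof without regularity assumptions, see \cite[Section 3]{WY}. Since $e^\Delta u=e^{-1}u$, we get $|\nabla u|^2\le\frac12e^2\,e^\Delta(u^2)$.

Fix $z=(x,y)\in\Omega$ and let $\psi(z'):=\exp\bigl(2n\sqrt{1+|z'-z|^2}\bigr)$. Then $u^2\le M(x)^2\psi$ and $\Delta\psi\le6n^2\psi$ in $\Omega$. By convexity, $\nabla\psi\cdot\mathbf n\ge0$ on $\partial\Omega$. The weak maximum principle gives $e^\Delta\psi\le e^{6n^2}\psi$. Hence $e^\Delta(u^2)(z)\le e^{6n^2+2n}M(x)^2$.
\end{proof}

We introduce the averages
\[
U(x):=\frac1{m(x)}\int_{K_x}u(x,y)\,dy,\qquad W(x):=\frac1{m(x)}\int_{K_x}\partial_xu(x,y)\,dy.
\]
They are continuous on $(0,L)$, by \eqref{eqSymDiff} and dominated convergence. The next lemma shows that they almost solve a system of ordinary differential equations. An $L^2$ version of its second estimate can be found in \cite{Hu2}.

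\begin{lem}\label{lemODE}
The functions $U$ and $W$ are locally Lipschitz and, almost everywhere,
\[
W'=-U-\frac{m'}mW,\qquad|U'-W|\le C\eps\,\frac M\delta.
\]
\end{lem}

\begin{proof}
Testing the equation for $u$ against functions of $x$ alone gives $(mW)'=-mU$. This proves the assertions on $W$. Next, we write
\[
m(x')\bigl(U(x')-U(x)\bigr)=\int_{K_{x'}}\bigl(u(x',y)-U(x)\bigr)dy-\int_{K_x}\bigl(u(x,y)-U(x)\bigr)dy.
\]
The contribution of $K_x\cap K_{x'}$, divided by $x'-x$, tends to $m(x)W(x)$ as $x'\to x$, by dominated convergence. On $K_x\triangle K_{x'}$, Lemma~\ref{lemGrad} bounds the integrands by $(2\eps+o(1))C_1M(x)$. By \eqref{eqSymDiff}, all the Dini derivatives of $U$ at $x$ lie within $4(n-1)C_1\eps M(x)/\delta(x)$ of $W(x)$. As $U$ is continuous, the result follows.
\end{proof}

\subsection{Cross-sections on which the eigenfunction does not vanish}

\begin{prop}\label{propGood}
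Let $0<h\le\min(1/10,1/(8C_1))$. There exist $b>0$ and $\eps_0\in(0,h/2]$, depending only on $n$ and $h$, such that the following holds when $\eps\le\eps_0$. Every closed interval of length $h$ in $I:=[h,L-h]$ contains a point $x$ such that
\begin{equation}\label{eqGood}
u\ne0\quad\text{and}\quad|\nabla u|\le b|u|\qquad\text{on }\{x\}\times K_x.
\end{equation}
\end{prop}

\begin{proof}
We first show that $F:=(U^2+W^2)^{1/2}$ controls $M$ on $I$. By Lemma~\ref{lemODE}, we have $|F'|\le(n-1)F/\delta+C\eps M/h$ almost everywhere on $I$. Moreover, for $x,x'\in I$,
\[
\left|\int_x^{x'}\frac{dt}{\delta(t)}\right|\le|x-x'|+2\log\frac1h.
\]
Gronwall's inequality and the bound $M(t)\le e^{n|t-x|}M(x)$ give, with $C_h$ depending only on $n$ and $h$,
\begin{align}
F(x')&\le C_h\left(e^{(n-1)|x-x'|}F(x)+\eps M(x)\left|\int_x^{x'}e^{(n-1)|x'-t|+n|t-x|}\,dt\right|\right)\notag\\
&\le C_he^{n|x-x'|}\bigl(F(x)+\eps M(x)\bigr).\label{eqGronwall}
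\end{align}

Fix $x\in I$. Let $(x',y')$ be any point of $\Omega$, and let $x''$ be the point of $I$ nearest to $x'$. Then $x''$ lies between $x$ and $x'$. The segments from $(x',y')$ to the points of $\{x''\}\times K_{x''}$ have length at most $h+2\eps\le2h$, and on them $|\nabla u|\le C_1e^{n|x-x'|}M(x)$. Thus
\[
|u(x',y')|\le F(x'')+2hC_1e^{n|x-x'|}M(x).
\]
We use \eqref{eqGronwall} with $x''$ in place of $x'$, multiply by $e^{-n|x-x'|}$ and take the supremum. This gives
\[
M(x)\le C_hF(x)+(C_h\eps+2hC_1)M(x).
\]
Since $2hC_1\le1/4$, for $\eps\le1/(4C_h)$ we obtain
\begin{equation}\label{eqNondeg}
F\ge c_hM\quad\text{on }I,\qquad\text{where }c_h:=\frac1{2C_h}.
\end{equation}

Let $\kappa:=c_hhe^{-nh}/8$, and suppose that $|U|\le\kappa M$ on a closed interval $J\subset I$ of length $h$. By \eqref{eqNondeg}, $|W|\ge\frac34c_hM$ on $J$, so $W$ has a constant sign there. If $\eps_0$ is small enough, Lemma~\ref{lemODE} shows that $U'$ has the same sign and that $|U'|\ge\frac12c_hM$. Integrating over $J$, we find
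\[
\tfrac12c_hh\min_JM\le2\max_J|U|\le2\kappa e^{nh}\min_JM=\tfrac14c_hh\min_JM,
\]
a contradiction. Hence $J$ contains a point $x$ with $|U(x)|>\kappa M(x)$.

On $\{x\}\times K_x$, we have $|u-U(x)|\le2\eps C_1M(x)$. If $4\eps_0C_1\le\kappa$, it follows that $|u|\ge\kappa M(x)/2$ there. By Lemma~\ref{lemGrad}, \eqref{eqGood} holds with $b=2C_1/\kappa$.
\end{proof}

\subsection{Computation of the index}

Let $p$ be the largest integer such that $2ph\le L-h$. For $1\le j\le p$, we choose $x_j\in[(2j-1)h,2jh]$ satisfying \eqref{eqGood}, and we set $x_0:=0$ and $x_{p+1}:=L$. The cross-sections $\Gamma_j:=\{x_j\}\times K_{x_j}$, $1\le j\le p$, cut $\Omega$ into the convex pieces
\[
\Omega_j:=\Omega\cap\{x_j<x<x_{j+1}\},\qquad0\le j\le p,
\]
and $h\le x_{j+1}-x_j\le4h$. We call \emph{faces} of $\Omega_j$ the one or two cross-sections $\Gamma_i$ that bound it. On $H^1(\Omega_j)$, we define
\[
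q_j(f):=\int_{\Omega_j}\bigl(|\nabla f|^2-f^2\bigr)-\int_{\Gamma_{j+1}}\frac{\partial_xu}u\,f^2+\int_{\Gamma_j}\frac{\partial_xu}u\,f^2,
\]
where the integrals over $\Gamma_0$ and $\Gamma_{p+1}$ are omitted. This is the form of a Robin problem with a bounded parameter. It has discrete spectrum, and its first eigenvalue is simple with a positive eigenfunction.

The boundary terms cancel in pairs, so that
\begin{equation}\label{eqSum}
\sum_{j=0}^pq_j(f)=\int_\Omega\bigl(|\nabla f|^2-f^2\bigr)\qquad\text{for }f\in H^1(\Omega).
\end{equation}
Furthermore, Green's formula shows that the associated bilinear form satisfies
\begin{equation}\label{eqKernel}
q_j(u,f)=0\qquad\text{for all }f\in H^1(\Omega_j).
\end{equation}
To justify this, take $f$ smooth and test the equation for $u$ against $f\chi(x)$, where $\chi$ is piecewise linear and tends to the characteristic function of $(x_j,x_{j+1})$. The limit exists because $x\mapsto\int_{K_x}f\partial_xu$ is continuous. The general case follows by density.

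\begin{lem}\label{lemPositive}
If $h$, and then $\eps$, are chosen small enough in terms of $n$, then $q_j(f)>0$ for every non-zero $f\in H^1(\Omega_j)$ that has mean value zero on each face of $\Omega_j$.
\end{lem}

\begin{proof}
Let $\Gamma$ be a face of $\Omega_j$ and let $\eps\le t\le x_{j+1}-x_j$. Let $G$ be the part of $\Omega_j$ within distance $t$ of the hyperplane containing $\Gamma$. It is convex and $\diam G\le3t$. Let $z_*\in\overline G$ be the point of the $x$-axis at distance $t$ from this hyperplane. Then $(z-z_*)\cdot\mathbf n$ is non-negative on $\partial G$ and equals $t$ on $\Gamma$.

We write $f_G$ for the mean value of $f$ on $G$ and set $g:=f-f_G$. The divergence theorem for the field $(z-z_*)g^2$, together with \eqref{eqPW}, gives
\[
t\int_\Gamma g^2\le n\int_Gg^2+6t\int_G|g|\,|\nabla g|\le Ct^2\int_G|\nabla f|^2.
\]
Since $f$ has mean value zero on $\Gamma$, this reads
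\begin{equation}\label{eqFace}
\int_\Gamma f^2+|\Gamma|f_G^2\le Ct\int_{\Omega_j}|\nabla f|^2.
\end{equation}

Taking $t=\eps$ in \eqref{eqFace}, we obtain $\int_\Gamma f^2\le C\eps\|\nabla f\|^2$. Next we take $t=x_{j+1}-x_j$, so that $G=\Omega_j$. By \eqref{eqSections}, $|\Omega_j|\le4h\,5^{n-1}|\Gamma|$. Therefore
\[
\|f\|^2=\|f-f_G\|^2+|\Omega_j|f_G^2\le Ch^2\|\nabla f\|^2.
\]
In particular $\nabla f\ne0$, and $q_j(f)\ge(1-Ch^2-Cb\eps)\|\nabla f\|^2$. We first fix $h$ so that $Ch^2\le1/4$, which determines $b$ and $\eps_0$. We then require $\eps\le\eps_0$ and $Cb\eps\le1/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmMain}(i)]
By \eqref{eqGood}, $u$ has a constant sign on each $\Gamma_j$. By \eqref{eqKernel}, it is an eigenfunction of each $q_j$ with eigenvalue $0$. We distinguish two types of pieces.

Suppose first that $u$ has the same sign on all the faces of $\Omega_j$, say $u>0$. This includes the two end pieces. The negative part $u_-$ vanishes on the faces, and $q_j(u_-)=-q_j(u,u_-)=0$. By Lemma~\ref{lemPositive}, $u_-=0$ in $\Omega_j$. Hence $u$ is a first eigenfunction of $q_j$. Thus $q_j\ge0$, with equality only for multiples of $u$.

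Suppose next that $u$ has opposite signs on the two faces of $\Omega_j$. Then $u$ is not a first eigenfunction of $q_j$. By Lemma~\ref{lemPositive}, $q_j$ has at most two non-positive eigenvalues. So the first is negative, the second is $0$ and the third is positive. On the orthogonal complement of the first eigenfunction, we again have $q_j\ge0$, with equality only for multiples of $u$.

Let $l$ be the number of pieces of the second type. There are $l+1$ cross-sections on which the signs of $u$ alternate. A nodal domain cannot cross a section on which $u$ has the opposite sign, and therefore $\nu(u)\ge l+1$.

Let $Y$ be the span of the Neumann eigenfunctions of $\Omega$ with eigenvalue at most $1$. Suppose that $f\in Y$ is orthogonal, on each of the $l$ pieces of the second type, to the first eigenfunction of that piece. Then all the terms $q_j(f)$ are non-negative, while their sum is non-positive by \eqref{eqSum}. So $f$ is a multiple of $u$ on each piece. Since $u\ne0$ on each $\Gamma_j$ and $f$ is continuous, $f$ is a multiple of $u$ on $\Omega$. Hence $\dim Y\le l+1$.

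Combining these facts with Courant's theorem, we obtain
\[
N_\Omega(1)+1\le k\le\dim Y\le l+1\le\nu(u)\le N_\Omega(1)+1.
\]
Equality holds throughout, so the eigenvalue is simple and $\nu(u)=k$.
\end{proof}

\section{Number of Courant-sharp eigenvalues and optimality}\label{secOptimal}

\begin{proof}[Proof of Corollary~\ref{corMain}]
By Theorem~\ref{thmMain},
\[
N_\Omega(c_nr_2^{-2})\le\mathfrak C\le k_*\le N_\Omega(C_nr_2^{-2}).
\]
Since $a_i\le r_2$ for $i\ge2$, Lemma~\ref{lemWeyl} and \eqref{eqJohn} show that both extreme terms are comparable to $r_1/r_2$.

The upper bound for $\mu_*:=\mu_{k_*}(\Omega)$ is Theorem~\ref{thmMain}(ii). The second eigenvalue is always Courant-sharp, so \eqref{eqPW} gives $r_1\sqrt{\mu_*}\ge\pi/2$. Using Lemma~\ref{lemWeyl} once more, we find
\[
c\,\frac{r_1}{r_2}\le k_*\le C\bigl(1+r_1\sqrt{\mu_*}\bigr)\le Cr_1\sqrt{\mu_*},
\]
which is the lower bound for $\mu_*$.
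\end{proof}

We finish with the optimality of Theorem~\ref{thmRobin} for non-negative $\beta$. When $n=2$, the quantity $S/V$ is comparable to $1/r_2$ and $S^2/V$ is comparable to $r_1/r_2$. By Corollary~\ref{corMain}, both bounds are attained up to absolute constants on \emph{every} convex planar set, with $\beta=0$.

In any dimension, consider the box $(0,L)\times(0,1)^{n-1}$ with $L\ge1$. Here $V=L$ and $2\le S/V\le2n$. The Neumann eigenfunctions $\cos(\pi jz_1/L)$ with $0\le j\le L$ are Courant-sharp. Hence no bounds in terms of $S$ and $V$ can have a smaller order of magnitude.

\begin{rem}
When $n\ge3$, the upper bound of Corollary~\ref{corMain} does not extend to all $\beta\ge0$. Take $L>4$ and $\Omega=(0,L)\times R$, where $R=(0,L)\times(0,1)$. Let $\beta=1$ on $\{z_2>4,\ z_3=1\}$ and $\beta=0$ elsewhere.

The test function equal to $\cos(\pi z_2/8)$ for $z_2<4$, and to $0$ otherwise, shows that $\mu_1(R,\beta)\le\pi^2/64$. Neumann bracketing along $z_2=4$ gives $\mu_2(R,\beta)\ge\pi^2/16$, because the first positive root of $t\tan t=1$ exceeds $\pi/4$. By separation of variables, the eigenvalues $\mu_1(R,\beta)+\pi^2j^2/L^2$ with $0\le j\le L/5$ are the lowest ones of $\Omega$, and they are Courant-sharp. On the other hand, $r_1/r_2$ remains bounded as $L\to\infty$. Taking the product with $(0,1)^{n-3}$ gives an example in every dimension $n\ge3$.

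For $n\ge3$, we have not determined whether the bound $k\le C_nS^n/V^{n-1}$ is attained, up to a constant, on every convex set for a suitable $\beta\ge0$.
\end{rem}

\end{document}
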